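# Autoduality and the full Picard group of the compactified Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The autoduality theorem of Esteves, Gagné and Kleiman, as extended by Arinkin and by Melo, Rapagnetta and Viviani, describes the numerically trivial invertible sheaves on the compactified Jacobian $\bar J$ of an integral curve with planar singularities. We describe all the invertible sheaves. The main step holds for arbitrary singularities and in every characteristic: $\operatorname{Pic}(\bar J)/\operatorname{Pic}^\tau(\bar J)$ is the group of symmetric elements of an explicit ring, built from endomorphisms of the generalized Jacobian, and the ample classes are the positive elements. For planar singularities, we deduce a description of the entire Picard scheme of $\bar J$ over any locally Noetherian base.

## 1. Introduction

Fix an algebraically closed field $k$ of any characteristic, and an integral projective curve $C$ over it. Denote by $J$ its generalized Jacobian, and by $\bar J$ the moduli scheme of torsion-free sheaves of rank 1 and degree 0. An invertible sheaf $\mathcal L$ of degree 1 gives an Abel map $A_{\mathcal L}\colon C\to\bar J$, which sends $c$ to $I_c\otimes\mathcal L$.

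When $C$ is smooth, two classical facts describe the Picard scheme of $J$. Its identity component is $J$, and its group of components is the group of symmetric endomorphisms of $J$. Esteves, Gagné and Kleiman [7] extended the first fact to curves with double points: they proved that $A_{\mathcal L}^*\colon\operatorname{Pic}^\tau_{\bar J}\to J$ is an isomorphism. Our main result, the theorem in (2.1), extends the second fact to every integral curve.

Later work strengthened [7] in two ways. First, Arinkin [3] proved that $\operatorname{Pic}^0_{\bar J}=J$ for all planar singularities, and Melo, Rapagnetta and Viviani [11] proved that $\operatorname{Pic}^0_{\bar J}=\operatorname{Pic}^\tau_{\bar J}$, and treated reducible curves too. Second, autoduality was extended to the compactification of $\operatorname{Pic}^0_{\bar J}$: see [8] for nodes and cusps, and [4], [12] for planar singularities in characteristic zero or large. These results concern the identity component and its closure. As far as we know, the other components have not been determined before, although for nodal curves they can be studied through the gluing description of Oda and Seshadri [15].

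Here is the answer. Let $\Sigma$ be the set of singular points, fix a smooth point $o$, and let $a$ be the rational map $c\mapsto\mathcal O(c-o)$ from $C$ to $J$. Set
$$E:=\{(\phi,n)\in\operatorname{End}(J)\times\mathbf Z^\Sigma\ :\ (\phi-n_x)\circ a\text{ is regular at }x\text{ for each }x\in\Sigma\}.$$
Then $E$ is a ring with a positive involution. For arbitrary singularities, we prove that
$$\operatorname{Pic}(\bar J)/\operatorname{Pic}^\tau(\bar J)=E^{\rm sym},$$
with the theta divisor corresponding to 1. For planar singularities, we get an exact sequence
$$0\to J\to\operatorname{Pic}_{\bar J}\to E^{\rm sym}\to0,$$
and Theorem (6.3) establishes it in families. The theorem of [7] is the statement about the kernel.

For nonplanar singularities, we do not determine $\operatorname{Pic}^\tau(\bar J)$ itself. We do prove that the restriction of $A_{\mathcal L}^*$ to this group is independent of $\mathcal L$; for planar curves, that is [7, (3.7)].

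The proof has three parts. First, we degenerate curves in $\bar J$ under the affine part of $J$, following an idea of Hirschowitz [9]. Thus a numerical class is determined by its restriction to the Jacobian of the normalization and by one integer for each singular point.

Second, we show that these data come from an element of $E$. In [7], the sum map $(c,c')\mapsto\mathcal O(-c-c')$ is resolved, and planarity is needed to control the cohomology of the resolution. We resolve the difference map instead. The sheaves that occur then have two generators, whatever the singularities, so a lemma of Esteves and Kleiman [8] applies. This settles the Gorenstein case. The general case needs an induction over partial normalizations.

Third, we construct an invertible sheaf from each element of $E^{\rm sym}$, by gluing powers of determinants on a Quot scheme. The construction resembles that of factorizable line bundles from $\theta$-data in [5, §3.10].

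Section 2 states the theorem and studies $E$. Section 3 proves a theorem of the square, and Section 4 proves the regularity condition. Section 5 constructs the sheaves. Section 6 completes the proof, extends the theorem to families, and computes some Picard numbers.

## 2. Autoduality

**(2.1) Statement.** Until (6.2), points are closed points. Set $C^\circ:=C-\Sigma$, and $U_x:=C^\circ\cup\{x\}$ for $x\in\Sigma$. Let $K$ be the function field, $\omega$ the dualizing sheaf, $\nu\colon\tilde C\to C$ the normalization, and $\tilde J$ the Jacobian of $\tilde C$. The pullback $J\to\tilde J$ is smooth and surjective. Its kernel is the connected affine group
$$L=\prod_{x\in\Sigma}L_x,\qquad L_x:=\tilde{\mathcal O}_x^\times/\mathcal O_x^\times,$$
where $\tilde{\mathcal O}_x$ is the normalization of $\mathcal O_x$. So an endomorphism $\phi$ of $J$ induces an endomorphism $\tilde\phi$ of $\tilde J$. We write Picard groups of curves additively.

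A flat family $F$ of torsion-free rank-1 sheaves of degree $d$, with base $T$, gives a map $T\to\bar J$ defined by $F(-do)$. If $N$ is an invertible sheaf on $\bar J$, denote its pullback by $N(F)$. In particular, $M\mapsto\nu_*M$ gives a finite map $\iota\colon\tilde J\to\bar J$.

Let $x\in\Sigma$, and let $F$ be a torsion-free rank-1 sheaf with a surjection $F\to k(x)^2$. The kernels of the composite surjections $F\to k(x)^2\to k(x)$ form a family with base $\mathbf P^1$. Call the resulting map $\mathbf P^1\to\bar J$ a *Hecke line at* $x$.

Define $a\colon C^\circ\to J$ and $E$ as in the introduction; so $(\phi,n)\in E$ if each $(\phi-n_x)a$ extends to a morphism $U_x\to J$. The identity
$$(\phi\phi'-n_xn'_x)a=\phi(\phi'-n'_x)a+n'_x(\phi-n_x)a$$
shows that $E$ is a ring. Let $E^{\rm sym}$ be the subgroup where $\tilde\phi$ is fixed by the Rosati involution of the canonical polarization. Recall that $\operatorname{Pic}^\tau(\bar J)$ is the group of numerically trivial invertible sheaves [10, Thm. 9.6.3].

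**Theorem** (Full autoduality). *Let $C$ be an integral projective curve over an algebraically closed field, with arbitrary singularities.*

1. *Let $N$ be an invertible sheaf on $\bar J$. It has the same degree $n_x(N)$ on all Hecke lines at $x$. There is a unique endomorphism $\phi_N$ of $J$ such that*
$$A_{\mathcal L\otimes M}^*N\cong A_{\mathcal L}^*N\otimes\phi_N(M)$$
*for all $\mathcal L$ of degree 1 and all $M\in J$.*
2. *The map $\lambda\colon N\mapsto(\phi_N,n(N))$ sends the theta divisor to 1, and gives an exact sequence*
$$0\to\operatorname{Pic}^\tau(\bar J)\to\operatorname{Pic}(\bar J)\xrightarrow{\ \lambda\ }E^{\rm sym}\to0.$$
3. *The sheaf $N$ is ample (resp. nef) if and only if the $n_x(N)$ and the eigenvalues of $\tilde\phi_N$ are positive (resp. nonnegative).*
4. *If the singularities are planar, then $\operatorname{Pic}_{\bar J}$ is an extension of the constant group $E^{\rm sym}$ by $J$.*

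We use the following classical facts; see [13, §6] and [14, §§20–21]. An invertible sheaf on $\tilde C\times\tilde C$, viewed as a family over the second factor, defines an endomorphism of $\tilde J$. This endomorphism is constant in connected families, and is unchanged by tensoring with pullbacks from the factors. Hence it depends only on the restriction to $C^\circ\times C^\circ$. Exchanging the factors replaces it by its Rosati adjoint.

Further, if $\tilde N$ is invertible on $\tilde J$, then $(c,c')\mapsto\tilde N(\mathcal O(-c-c'))^{-1}$ defines the usual symmetric endomorphism $\varphi_\theta^{-1}\varphi_{\tilde N}$. It vanishes if and only if $\tilde N$ is numerically trivial. Its eigenvalues are positive (resp. nonnegative) if and only if $\tilde N$ is ample (resp. nef).

**Lemma (2.2).** *Let $n\in\mathbf Z^\Sigma$.*

1. *Let $f\colon C^\circ\to J$ be a morphism with $f(o)=0$. Assume that $f-n_xa$ extends to $\nu^{-1}U_x$ for each $x$. Then $f=\phi a$ for a unique endomorphism $\phi$, and $\phi$ acts on $L_x$ as $n_x$.*
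2. *An endomorphism $\phi$ that acts on each $L_x$ as $n_x$ is determined by $\tilde\phi$.*

**Proof.** We use Rosenlicht's theorem [16, III, Thm. 1; V, Thm. 2]. If $T\subset\tilde C$ is finite, then a morphism from $\tilde C-T$ to a commutative algebraic group, vanishing at $o$, is induced by a unique homomorphism from the Jacobian $J_{\mathfrak d}$, for any large modulus $\mathfrak d$ with support $T$.

Take $T=\nu^{-1}\Sigma$. We get homomorphisms $f',a'\colon J_{\mathfrak d}\to J$. The map $a'$ is the pullback from the curve defined by $\mathfrak d$. So it is smooth and surjective, and its kernel is the image of $\prod\mathcal O_x^\times$.

By hypothesis, $f-n_xa$ has a modulus disjoint from $\nu^{-1}(x)$. Hence $f'-n_xa'$ kills the image of $\tilde{\mathcal O}_x^\times$. Therefore $f'$ kills $\ker a'$, so $f'=\phi a'$, and $\phi=n_x$ on $L_x$. Uniqueness holds because $a(C^\circ)$ generates $J$.

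As to (2), the difference of two candidates is a homomorphism from the complete group $\tilde J$ to the affine group $L$. So it vanishes. ∎

Thus $E$ is a subring of $\operatorname{End}(\tilde J)\times\mathbf Z^\Sigma$. In characteristic $p$, the $n_x$ need not be determined by $\phi$: on a cuspidal cubic, the element $p\in E$ has $\phi=0$.

**(2.3) Correspondences.** Set $X:=C\times C-\{(x,x):x\in\Sigma\}$. The diagonal $\Delta$ is a Cartier divisor on $X$. Set
$$\mathcal A:=\mathcal O_X(\Delta-o\times C-C\times o).$$
A *correspondence* is a pair $(\mathcal B,n)$, with $n\in\mathbf Z^\Sigma$ and $\mathcal B\in\operatorname{Pic}(X)$, such that $\mathcal B$ is trivial on $o\times C$ and on $C\times o$, and each $\mathcal B(-n_x\Delta)$ extends to an invertible sheaf across $(x,x)$. The extension is unique because $C\times C$ is Cohen–Macaulay.

**Lemma (2.4).** *The group of correspondences is isomorphic to $E$, in such a way that $\mathcal B|C\times C^\circ$ defines $\phi a$. Exchanging the factors fixes $n$ and acts on $\tilde\phi$ as the Rosati involution. In particular, $(\phi,n)\in E^{\rm sym}$ if and only if $\mathcal B$ is isomorphic to its transpose.*

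**Proof.** Given $(\mathcal B,n)$, let $f\colon C^\circ\to J$ be the map defined by $\mathcal B$. The sheaf $\mathcal B\otimes\mathcal A^{-n_x}$ extends to $C\times U_x$; so $f-n_xa$ extends to $U_x$. Lemma (2.2) yields $(\phi,n)\in E$. If this element is zero, then $\mathcal B$ extends to $C\times C$ and defines the zero map $C\to J$; so $\mathcal B$ is trivial.

Conversely, given $(\phi,n)\in E$, let $\mathcal G_x$ be the sheaf on $C\times U_x$ that defines $(\phi-n_x)a$, rigidified along $o\times U_x$. Over $C\times C^\circ$, each $\mathcal G_x\otimes\mathcal A^{n_x}$ is the rigidified sheaf defining $\phi a$. So these sheaves glue to a suitable $\mathcal B$.

The remaining assertions follow from the classical facts above and Lemma (2.2)(2). ∎

## 3. Theorem of the square

**Proposition (3.1).** *The scheme $\bar J$ is connected. All Hecke lines at a given $x$ are numerically equivalent. Every integral curve in $\bar J$ is numerically equivalent to a nonnegative rational combination of Hecke lines and curves in $\iota(\tilde J)$.*

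**Proof.** Embed a torsion-free rank-1 sheaf $F$ in $K$, and set $\tilde F:=(\nu_*\mathcal O_{\tilde C})F$ and $\mathcal O':=\mathcal End(F)$. An element $u=(u_x)$ of $L$ replaces each stalk $F_x$ by $u_xF_x$. An isomorphism $F\cong uF$ is multiplication by a rational function that preserves $\tilde F$, so by a constant. Hence the orbit of $F$ has dimension equal to the length of $\nu_*\mathcal O_{\tilde C}/\mathcal O'$.

In particular, the fixed points of $L$ form the connected set $\iota(\tilde J)$. By Borel's fixed point theorem, each connected component of $\bar J$ contains a fixed point. So $\bar J$ is connected.

The Hecke lines at $x$ are parameterized by the Grassmannian of rank-2 quotients of the restriction to $x\times\bar J$ of a universal sheaf. This scheme is projective, and $L$ acts on it. Its part over $\iota(\tilde J)$ is the image of a Grassmann bundle over $\tilde J$. So, by the same argument, it is connected. The second assertion follows.

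Given an integral curve in $\bar J$, apply Borel's theorem to the closure of its $L$-orbit in the Hilbert scheme. Thus the curve is numerically equivalent to a sum of $L$-stable integral curves. Each of these either lies in $\iota(\tilde J)$ or is the closure of a 1-dimensional orbit.

Suppose the orbit of $F$ has dimension 1. Then $\nu_*\mathcal O_{\tilde C}/\mathcal O'$ has length 1; say it is supported at $x$. Its annihilator $\mathfrak c$ is a maximal ideal of $\mathcal O'$, and has colength 2 in $\nu_*\mathcal O_{\tilde C}$. So
$$\mathfrak c\tilde F=\mathfrak cF\subsetneq F\subsetneq\tilde F\quad\text{and}\quad\tilde F/\mathfrak c\tilde F\cong k(x)^2.$$
Every $uF$ lies between the same two sheaves. Hence the orbit closure is the image of a Hecke line. ∎

The first part of the next lemma is essentially [8, Lem. (3.1)].

**Lemma (3.2).** *Let $Y$ be a scheme of finite type over $k$, and $\mathcal F$ a coherent sheaf that is locally generated by two sections and is invertible at the associated points of $Y$. Let $\psi\colon W=\mathbf P(\mathcal F)\to Y$ be the projection. Then $R\psi_*\mathcal O_W=\mathcal O_Y$. An invertible sheaf on $W$ of degree 0 on each 1-dimensional fiber is the pullback of one on $Y$.*

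**Proof.** Locally, write $0\to\mathcal R\to\mathcal O_Y^2\to\mathcal F\to0$. On $\mathbf P^1_Y$ we get an exact sequence
$$0\to\mathcal R\otimes\mathcal O(-1)\to\mathcal O\to\mathcal O_W\to0.\tag{3.2.1}$$
Indeed, the associated points of the first term lie over those of $Y$, and there the first map is injective. All direct images of $\mathcal R\otimes\mathcal O(-1)$ vanish. So the first assertion holds.

Let $\mathcal M$ be a sheaf as in the second assertion, and $y\in Y$ a point with ideal $\mathfrak m$. The fiber $W_y$ is a reduced point or $\mathbf P^1$, and $\mathcal M$ is trivial on it. So $\mathfrak m^j\mathcal M/\mathfrak m^{j+1}\mathcal M$ is globally generated on $W_y$, and has no $H^1$. By the theorem on formal functions, a generator of $\mathcal M|W_y$ lifts over a neighborhood of $y$. Thus $\mathcal M$ is trivial locally on $Y$. Since $\psi_*\mathcal O_W=\mathcal O_Y$, it descends. ∎

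**(3.3) The difference map.** Set $Z:=\mathbf P(\omega)$, with projection $\pi\colon Z\to C$. The fibers of $\pi$ are projective spaces, $\pi$ is an isomorphism over $C^\circ$, and $\nu$ lifts to $Z$.

The scheme $Z$ parameterizes the subsheaves of colength 1 in $\omega$. Apply $\mathcal Hom(-,\omega)$ to the universal one. Since $\mathcal Ext^1(F,\omega)=0$ for torsion-free $F$, the result is a $Z$-flat sheaf $\mathcal F$ on $C\times Z$, and forming it commutes with base change [2, (1.10)]. Each fiber $\mathcal F_z$ is torsion-free and contains $\mathcal O_C$, with quotient $k(\pi z)$. So $\mathcal F$ is locally generated by two sections. It is invertible away from the points $(x,z)$ with $\pi z=x\in\Sigma$.

Set $W:=\mathbf P(\mathcal F)$. A point of $W$ is a surjection $\mathcal F_z\to k(c)$. As in [7, (3.2)], taking the kernel defines a morphism
$$\delta\colon W\to\bar J.$$
Over $C\times C^\circ$, the projection from $W$ is an isomorphism, $\mathcal O_W(1)=\mathcal O(\Delta)$, and $\delta(c,c')=I_c(c')$. On a 1-dimensional fiber over $(x,z)$, the map $\delta$ is a Hecke line at $x$.

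**Proposition (3.4)** (Theorem of the square). *Let $N$ be invertible on $\bar J$, and $n_x$ its degree on the Hecke lines at $x$. Define a morphism $f\colon J\to\operatorname{Pic}_C$ by $f(M):=A_{M(o)}^*N$. Then $\phi_N:=f-f(0)$ is an endomorphism of $J$, and acts on $L_x$ as $n_x$. Moreover, $(\phi_N-n_x)a$ extends to a morphism $\pi^{-1}U_x\to J$.*

**Proof.** Fix $M\in J$, and let $\delta_M$ be $\delta$ followed by translation by $M$. By Lemma (3.2), the sheaf $\delta_M^*N\otimes\mathcal O_W(-n_x)$ descends over $C\times\pi^{-1}U_x$. So it defines a morphism $\pi^{-1}U_x\to\operatorname{Pic}_C$. Up to a constant, the restriction of this morphism to $C^\circ$ is
$$c\mapsto f(M+a(c))-f(M)-n_xa(c).$$
Since $\nu$ lifts to $Z$, Lemma (2.2) gives an endomorphism $\phi_M$, acting on $L_x$ as $n_x$, such that
$$f(M+a(c))-f(M)=\phi_M(a(c)).\tag{3.4.1}$$

Let $D\in J$, and write $D=\sum\pm a(c_i)$. By (3.4.1), $M\mapsto\phi_M(D)$ is a morphism. If $D$ has finite order prime to the characteristic, then this morphism has finite image, so is constant. Such points $D$ have dense image in $\tilde J$, and $\phi_M-\phi_0$ factors through $\tilde J$. Hence $\phi_M=\phi_0$.

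Since $a(C^\circ)$ generates $J$, Equation (3.4.1) now gives $f-f(0)=\phi_0$. The last assertion is the case $M=0$ of the first paragraph. ∎

So $\lambda(N):=(\phi_N,n)$ is defined, and $\lambda$ is a homomorphism. On $X$, the sheaves $I_c\otimes I_{c'}$ form a flat torsion-free family, since at each point of $C$ one factor is invertible. Set
$$\mathcal B_N:=N(I_c\otimes I_{c'})^{-1}\otimes N(I_c)\otimes N(I_{c'}).$$
This sheaf is symmetric, and trivial on both axes. By Proposition (3.4), its restriction to $C\times C^\circ$ defines the map $c'\mapsto f(0)-f(-a(c'))=\phi_Na(c')$.

**Lemma (3.5).** *For every torsion-free rank-1 sheaf $F$, the sheaf $N(F(-c-c'))^{-1}$ on $C^\circ\times C^\circ$ defines the endomorphism $\tilde\phi_N$. Consequently, $\tilde\phi_N$ is the symmetric endomorphism associated to $\iota^*N$.*

**Proof.** For $F=\mathcal O_C$, the assertion follows from the description of $\mathcal B_N$.

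Let $F$ vary over a smooth connected curve $T$. The resulting invertible sheaf on $C^\circ\times C^\circ\times T$ extends to the smooth variety $\tilde C\times\tilde C\times T$. So the endomorphism is constant along $T$. Since $\bar J$ is connected and projective, the endomorphism is independent of $F$. For the last assertion, take $F=\nu_*\mathcal O_{\tilde C}$. ∎

## 4. Regularity

If $C$ is Gorenstein, then $Z=C$, and the next result is contained in Proposition (3.4). In general, we do not know that $\pi_*\mathcal O_Z=\mathcal O_C$, and we need another argument.

**Proposition (4.1).** *For every invertible sheaf $N$ on $\bar J$, the pair $\lambda(N)$ lies in $E$.*

**Proof.** Use induction on the arithmetic genus. Say $\lambda(N)=(\phi,n)$. Fix $x\in\Sigma$, and write $O$, $\mathfrak m$, $\tilde O$ for its local ring, maximal ideal and normalization. View
$$g:=(\phi-n_x)a$$
as a point of $J(K)$. We have to prove that $g\in J(O)$.

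By an *overring*, we mean a ring $R$ with $O\subset R\subset\tilde O$. It defines a partial normalization $C_R\to C$, which is an isomorphism off $x$. Its Jacobian $J_R$ is the quotient of $J$ by $R^\times/O^\times$. Let $g_R\in J_R(K)$ be the image of $g$.

By Proposition (3.4), $g$ extends to $\pi^{-1}(\operatorname{Spec}O)$. The extension is constant on the projective space $\pi^{-1}(x)$, because $J$ is an extension of an Abelian variety by an affine group. Since $\pi$ is proper, its image lies in an affine open subset $\operatorname{Spec}\Lambda$ of $J$. Let $P\subset K$ be the $O$-algebra generated by $g^*\Lambda$. Then $P$ is an overring, and
$$g\in J(R)\iff P\subset R.$$
We establish four facts, and then deduce that $P=O$.

**(a)** *If the $R$-module $R\omega_x$ has two generators, then $P\subset R$. If it has one generator, then $P\subset k+\mathfrak mR$. In particular, $P\subset k+\mathfrak m\tilde O$.*

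Indeed, the surjection $R\otimes\omega_x\to R\omega_x$ gives a map $\mathbf P_R(R\omega_x)\to Z$. By Lemma (3.2), the ring of functions on its source is $R$. If there is one generator, then the source is $\operatorname{Spec}R$. Its subscheme $\operatorname{Spec}(R/\mathfrak mR)$ maps into $\pi^{-1}(x)$, where $g$ is constant.

**(b)** *If $R\ne O$, then $g_R\in J_R(R)$.*

Indeed, direct image maps the compactified Jacobian of $C_R$ into $\bar J$. Let $N_R$ be the pullback of $N$. Direct image carries Hecke lines to Hecke lines, and commutes with the maps $\iota$. So, by Lemmas (3.5) and (2.2)(2), $\phi_{N_R}$ is the endomorphism induced by $\phi$. Also, $n_y(N_R)=n_x$ for each singular point $y$ over $x$. By induction, $g_R$ is regular at these points. It is regular at the smooth points over $x$ since $g\in J(\tilde O)$.

**(c)** *For any two overrings, $g_R\in J_R(R')$ if and only if $g_{R'}\in J_{R'}(R)$.*

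Set $\mathcal G:=\mathcal B_N\otimes\mathcal A^{-n_x}$, and rigidify it along $o\times C$. It is symmetric, and on $C\times C^\circ$ it defines $g$. Let $U_{R'}\subset C_{R'}$ be the preimage of $U_x$. The pullback of $\mathcal G$ to $C_R\times U_{R'}$ is defined except at the finitely many points over $(x,x)$. Say that $\mathcal G$ *extends for* $(R,R')$ if this pullback extends to an invertible sheaf across those points.

This condition is symmetric in $R$ and $R'$, and it implies $g_R\in J_R(R')$. So it suffices to prove the converse. Suppose $g_R\in J_R(R')$. Then there are a rigidified invertible sheaf $\mathcal H$ on $C_R\times U_{R'}$ and a rigidified isomorphism $\theta\colon\mathcal H\to\mathcal G$ over $C_R\times C^\circ$. We show that $\theta$ extends to an isomorphism wherever $\mathcal G$ is defined.

First take $(R,R')=(O,\tilde O)$; here the supposition holds by (a). Let $y\in\nu^{-1}(x)$. Restricting $\theta$ to $o\times U_{\tilde O}$ shows that its order along the irreducible divisor $C\times y$ is zero. So $\theta$ is an isomorphism in codimension 1. As the surface is Cohen–Macaulay, $\theta$ extends. Thus $\mathcal G$ extends for $(O,\tilde O)$, and so for $(\tilde O,O)$.

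Now take any $(R,R')$. By the case just treated, $\mathcal G$ and $\mathcal H$ both give rigidified invertible sheaves on $C_{\tilde O}\times U_{R'}$. They define the same map $U_{R'}\to J_{\tilde O}$, since they do so on $C^\circ$. Hence $\theta$ extends over $C_{\tilde O}\times U_{R'}$. In particular, it extends over $(C-x)\times U_{R'}$, as required.

**(d)** *Let $R_1\ne R_2$ be overrings in which $O$ has colength 1. Then $P$ lies in the ring they generate. If $P\subset R_1$, then $P=O$.*

Indeed, $R_1\cap R_2=O$. So the kernel of $J\to J_{R_1}\times J_{R_2}$ has one point and zero Lie algebra, and this map is a closed embedding. Hence (b) gives the first assertion. If $P\subset R_1$, then $g_{R_1}\in J_{R_1}(O)$ by (c). Also, $g_{R_2}\in J_{R_2}(R_2)$ by (b). So $P\subset R_2$, and $P=O$.

We now prove that $P=O$. Since $x$ is singular, $O':=(O:\mathfrak m)$ is equal to $(\mathfrak m:\mathfrak m)$, and is an overring other than $O$. Set $A:=O'/\mathfrak m$, a finite-dimensional $k$-algebra. Each subalgebra of $A$ gives an overring.

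*Case 1: $A$ is not local.* Take a nontrivial idempotent $\epsilon$, and set $R:=O+k\epsilon$. An element of $R-O$ takes two distinct values on $\nu^{-1}(x)$. So $R\cap(k+\mathfrak m\tilde O)=O$. By (a) and (b), therefore, $g_R\in J_R(O)$. By (c), $P\subset R$. By (a) again, $P=O$.

In the remaining cases, $A$ is local; let $\mathfrak n\neq0$ be its maximal ideal, and $S$ its socle. Apply the duality $M\mapsto(\omega_x:M)$ on fractional ideals. It gives
$$O'\omega_x=(\omega_x:\mathfrak m),\qquad\mathfrak m\omega_x=(\omega_x:O'),\qquad O'\omega_x/\mathfrak m\omega_x\cong\operatorname{Hom}_k(A,k).$$
In particular, $\omega_x$ has colength 1 in $O'\omega_x$. Let $B\ne k$ be a subalgebra of $A$, and $R$ its preimage. Since $(\omega_x:\omega_x)=O$, we have $R\omega_x=O'\omega_x$. Hence the minimal number of generators of $R\omega_x$ over $R$ is
$$\dim_k\operatorname{Ann}_A(\mathfrak n\cap B).\tag{4.1.1}$$

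*Case 2: $\dim S=1$.* Take $B=A$ in (4.1.1). Then (a) gives $P\subset k+\mathfrak mO'=O$.

Assume from now on that $\dim S\ge2$, and fix a 2-dimensional subspace $S'\subset S$. Each nonzero $h\in A$ with $h^2=0$ gives an overring $O+kh$. So (d) yields $P\subset O+S'$.

*Case 3: some $h'\notin S'$ has square zero.* For each nonzero $h\in S'$, we have $hh'=0$; so (d) yields $P\subset O+kh+kh'$. Intersect with $O+S'$, and vary $h$. We get $P=O$.

*Case 4: every element of square zero lies in $S'$.* Then $S=S'$. Also $\mathfrak n^3=0$. Otherwise, take the largest $j\ge3$ with $\mathfrak n^j\ne0$; then the elements of $\mathfrak n^{j-1}$ have square zero, yet do not all lie in $S$.

Set $V:=\mathfrak n/S$. Squaring is a map $V\to S$ given by two quadratic forms with no common nontrivial zero. So $\dim V\le2$. There is an element $z\in\mathfrak n$ with $\operatorname{Ann}_A(z)=S$, found as follows.

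- If $V=0$, take any nonzero $z\in S$.
- If $\dim V=1$, take any $z\notin S$.
- If $\dim V=2$, then $\operatorname{Sym}^2V\to S$ is surjective, since a single binary quadratic form has a nontrivial zero. Its kernel is therefore spanned by one product $v_1v_2$. Take $z$ whose class in $V$ lies on neither of the lines $kv_1$, $kv_2$.

By (4.1.1) with $B=k[z]$, and by (a), we have $P\subset O[z]$. But $P\subset O+S$, and $k[z]\cap S$ has dimension 1. So $P\subset O+kh$ for some nonzero $h\in S$. Since $\dim S=2$, the second assertion of (d) applies, and $P=O$. ∎

## 5. Construction of sheaves

Let $\sigma$ denote the involution that exchanges the factors of $C\times C$.

**Lemma (5.1).** *Let $U\subset C$ be open. A $\sigma$-linearized invertible sheaf on $U\times U$ descends to $\operatorname{Sym}^2U$ if $\sigma$ acts trivially on its restriction to the diagonal.*

**Proof.** Off the diagonal, the action is free. So it suffices to find an invariant generator at each point $(c,c)$. We may complete the local ring, as forming invariants commutes with flat base change.

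Filter $\mathcal O_c$ by intersecting with the powers of the radical of its normalization. The associated graded ring $G$ is reduced. The completed local ring at $(c,c)$ inherits a complete filtration, with graded ring $G\otimes G$.

Take a generator $s$, and write $\sigma s=us$. Then $u\,\sigma(u)=1$, and $u=1$ on the diagonal. Let $w$ be the leading form of $u-1$. Then $w+\sigma w=0$, and multiplication $G\otimes G\to G$ kills $w$.

It follows that $w=v-\sigma v$ for some $v$ of the same degree. In characteristic other than 2, take $v=w/2$. In characteristic 2, use a homogeneous basis $e_i$ of $G$ to write $w=v+\sigma v+\sum b_i^2\,e_i\otimes e_i$. Then $(\sum b_ie_i)^2=0$, so all the $b_i$ vanish.

Multiplying $s$ by a lift of $1+v$ raises the order of $u-1$. Repeating, we get an invariant generator in the limit. ∎

**Proposition (5.2).** *Every $(\phi,n)\in E^{\rm sym}$ is equal to $\lambda(N)$ for some $N$.*

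**Proof.** *Step 1: linearizations.* Let $(\mathcal B,n)$ be the correspondence given by Lemma (2.4), and set $\mathcal C:=\mathcal B^{-1}$. Since $H^0(X,\mathcal O)=k$, there is a unique isomorphism $\sigma^*\mathcal C\cong\mathcal C$ equal to the identity at $(o,o)$, and it is a linearization. On the integral curve $\Delta\cap X$, it acts by a function with square 1, so trivially.

Linearize $\mathcal O_X(\Delta)$ by minus the natural action. This action too is trivial on $\Delta$. Let $\mathcal C_x$ be the invertible extension of $\mathcal C(n_x\Delta)$ to $U_x\times U_x$. The linearization extends, because the depth at $(x,x)$ is 2. By Lemma (5.1), both $\mathcal C_x$ and $\mathcal C|C^\circ\times C^\circ$ descend to the symmetric squares.

For the divisor $D=c_1+\dots+c_l$ parameterized by $(C^\circ)^l$, evaluation at the $c_i$ gives the Vandermonde isomorphism
$$\det H^0(\mathcal O_D)\cong\bigotimes_{i<j}p_{ij}^*\mathcal O(-\Delta).\tag{5.2.1}$$
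With our choice of sign, it is equivariant.

*Step 2: the Quot scheme.* Twist $\omega$ by an invertible sheaf to get a sheaf $\Omega$ that is trivial on $C^\circ$, and fix a trivialization. For $m$ large, let $Q$ be the scheme of length-$m$ quotients $\Omega\to T$, and $\mathcal K$ the universal kernel.

The map $Q\to\bar J$ defined by $\mathcal K$ is a projective bundle [2, §§5, 8], and $\mathcal K|o\times Q$ has degree $-1$ on the lines in its fibers. As $\bar J$ is connected, every invertible sheaf on $Q$ has the form
$$N(\mathcal K)\otimes(\mathcal K|o\times Q)^{\otimes e}.\tag{5.2.2}$$

Let $\gamma\colon Q\to\operatorname{Sym}^mC$ be the cycle map, defined by the norm [6, §6.3]. It is additive on direct sums, and is an isomorphism over $\operatorname{Sym}^mC^\circ$. On the latter, let $\mathcal N^\circ$ be the descent of $\bigotimes_{i<j}p_{ij}^*\mathcal C$.

The descent exists for the following reason. Near any finite set of pairs of points, $\mathcal C$ has an invariant generator, by Step 1. The product of its pullbacks is an invariant local generator. We are going to extend $\mathcal N^\circ$ to $Q$.

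*Step 3: local extensions.* Adjoin a symbol $*$ to $\Sigma$, and set $U_*:=C^\circ$. For $\alpha\in(\Sigma\cup\{*\})^r$, set $U_\alpha:=\bigcap U_{\alpha_i}$. If $x\in\Sigma$, abbreviate the index $(x,\dots,x)$ to $x$. For all other indices, $U_\alpha=C^\circ$.

Let $V_r$ be the scheme of tuples $(D_\alpha)$ of effective 0-cycles with disjoint supports and total degree $m$, with $D_\alpha$ supported in $U_\alpha$. It is a disjoint union of open subschemes of products of symmetric powers. The sum map $V_1\to\operatorname{Sym}^mC$ is étale and surjective, and $V_r$ is its $r$-fold fiber product. So $V_r$ is reduced, and the preimage $V_r^\circ$ of $\operatorname{Sym}^mC^\circ$ is dense.

Set $Q_r:=Q\times_{\operatorname{Sym}^mC}V_r$, and denote the map $Q_r\to V_r$ by $\gamma$ again. Over $Q_r$, the universal quotient splits as $\bigoplus T_\alpha$. We view each $T_\alpha$ as a locally free sheaf on $Q_r$. If $U_\alpha=C^\circ$, then $T_\alpha=\mathcal O_{D_\alpha}$ is a pullback from $V_r$.

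Each piece of $V_r$ is the quotient of an open set $V'\subset C^m$ by a product of symmetric groups. On $V'$, form $\bigotimes_{i<j}p_{ij}^*\mathcal C_{ij}$. Here $\mathcal C_{ij}:=\mathcal C_x$ if the $i$th and $j$th points both belong to $D_x$ for some $x\in\Sigma$, and $\mathcal C_{ij}:=\mathcal C$ otherwise. As in Step 2, products of local generators show that this sheaf descends to an invertible sheaf $\mathcal E_r$ on $V_r$. Set
$$\mathcal D_r:=\bigotimes_{x\in\Sigma}(\det T_x)^{\otimes n_x},\qquad\mathcal N_r:=\mathcal D_r\otimes\gamma^*\mathcal E_r.$$
By (5.2.1), over $V_r^\circ$ the sheaf $\mathcal N_r$ is identified with the pullback of $\mathcal N^\circ$.

*Step 4: gluing.* The scheme $Q$ may be reducible or nonreduced. So we arrange that the gluing maps come from the $V_r$.

Let $q\colon Q_r\to Q_{r'}$ be a projection. Then $q^*T_x$ is the direct sum of $T_x$ and of sheaves $\mathcal O_{D_\alpha}$ with $U_\alpha=C^\circ$. Ordering the summands, we get
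$$q^*\mathcal N_{r'}=\mathcal D_r\otimes\gamma^*\mathcal E'$$
for an invertible sheaf $\mathcal E'$ on $V_r$. Another ordering changes this identification only by a sign.

Over $V_r^\circ$, the identifications with $\mathcal N^\circ$ give an isomorphism $\mathcal E'\cong\mathcal E_r$. On $V'$, up to sign, it is obtained by applying (5.2.1) to those $D_\alpha$, and by trivializing $\mathcal O(\Delta)$ at pairs of points from disjoint cycles. Both operations are isomorphisms on all of $V'$. Hence $\mathcal E'\cong\mathcal E_r$ extends over $V_r$, and yields $q^*\mathcal N_{r'}\cong\mathcal N_r$.

Taking $r'=1$ and $r=2$, we get an isomorphism between the two pullbacks of $\mathcal N_1$. By construction, the two sides of the cocycle condition on $Q_3$ differ by a unit pulled back from $V_3$. This unit is 1 on the dense open set $V_3^\circ$, so it is 1 everywhere. Hence $\mathcal N_1$ descends to an invertible sheaf $\mathcal N$ on $Q$ extending $\mathcal N^\circ$. Write $\mathcal N$ in the form (5.2.2); this defines $N$.

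*Step 5: the invariants.* Fix an effective divisor $D_0$ of degree $m-2$ on $C^\circ$. Pull (5.2.2) back to $C^\circ\times C^\circ$ by $(c,c')\mapsto c+c'+D_0$. Modulo pullbacks from the factors, we find
$$N\bigl(\Omega(-D_0-c-c')\bigr)^{-1}\cong\mathcal B.$$
So $\tilde\phi_N=\tilde\phi$ by Lemma (3.5).

Since $m$ is large, $\Omega$ contains a $\nu_*\mathcal O_{\tilde C}$-submodule $F$ of colength $m-1$. For each $x\in\Sigma$, there is a surjection $F\to k(x)^2$, and its Hecke line lifts to $Q$. The cycle map is constant on this line, so the line lifts to a fiber of $Q_1\to V_1$. On it, $\det T_x$ has degree 1, while the other $T_y$ and $\mathcal K|o\times Q$ are constant. Hence $n_x(N)=n_x$.

Finally, $\phi_N=\phi$ by Lemma (2.2)(2). ∎

## 6. Proof and extension

**(6.1) Proof of the theorem in (2.1).** Part (1) follows from Propositions (3.1) and (3.4).

By Proposition (3.1), $N$ is nef if and only if $\iota^*N$ is nef and every $n_x(N)\ge0$. If $N$ is ample, then $\iota^*N$ is ample. Also $n_x(N)>0$, because Hecke lines are not constant: the theta sheaf is the inverse of a determinant of cohomology, so has degree 1 on each of them.

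Conversely, suppose $\iota^*N$ is ample and every $n_x(N)>0$. Fix an ample sheaf $H$ on $\bar J$. Then $N^{\otimes r}\otimes H^{-1}$ is nef for large $r$; so $N$ is ample. Lemma (3.5) now yields Part (3).

In the same way, $N$ is numerically trivial if and only if $\tilde\phi_N=0$ and $n(N)=0$. By Lemma (2.2)(2), that means $\lambda(N)=0$. The image of $\lambda$ lies in $E^{\rm sym}$ by Proposition (4.1) and Lemma (3.5), and is all of $E^{\rm sym}$ by Proposition (5.2). The theta sheaf pulls back to a theta sheaf on $\tilde J$, and its $n_x$ are 1; so it maps to 1. Thus Part (2) holds.

If the singularities are planar, then $\operatorname{Pic}^\tau_{\bar J}\cong J$ as group schemes, by [3, Thm. C] and [11, Thm. D], both valid in every characteristic. So Part (4) follows from Part (2). ∎

**(6.2) Families.** Let $S$ be a locally Noetherian scheme, and $C/S$ a flat projective family whose geometric fibers are integral curves with planar singularities. Then $\bar J/S$ is flat and projective with integral geometric fibers [1]. Let $\beta\colon J\to\operatorname{Pic}_{\bar J/S}$ be the natural right inverse to the Abel pullback [7, (2.2)].

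The fibers are Gorenstein. So the construction in (3.3) works over $S$, with $Z=C$ and $\mathcal F=\mathcal Hom(I_\Delta,\mathcal O_{C\times C})$. It gives $W=\mathbf P(\mathcal F)$ and $\delta\colon W\to\bar J$, and it commutes with base change. Define an étale sheaf by
$$\mathbf E:=\operatorname{coker}\bigl(p_1^*+p_2^*\colon\operatorname{Pic}_{C/S}\times\operatorname{Pic}_{C/S}\to\operatorname{Pic}_{W/S}\bigr).$$

Over a geometric point, $W$ is the union of $X$ and one line for each singular point, and $\mathcal O_W(1)|X=\mathcal O(\Delta)$. Associate to an invertible sheaf on $W$ its restriction to $X$, normalized along the axes, together with its degrees on these lines. By Lemmas (3.2) and (2.4), we thereby identify the value of $\mathbf E$ with the ring $E$ of the fiber. By Proposition (3.4), $\delta^*$ becomes $\lambda$.

Let $\mathbf E^{\rm sym}$ be the subsheaf of sections that are symmetric at every geometric point.

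**Theorem (6.3).** *In the setting of (6.2), the sequence of étale sheaves*
$$0\to J\xrightarrow{\ \beta\ }\operatorname{Pic}_{\bar J/S}\xrightarrow{\ \delta^*\ }\mathbf E^{\rm sym}\to0$$
*is exact, and forming it commutes with base change. Étale locally on $S$, the sheaf $\mathbf E^{\rm sym}$ is an unramified group scheme, and $\delta^*$ is smooth.*

**Proof.** We may assume that the smooth locus has a section $o$.

In (3.2.1), the sheaf $\mathcal R$ is $S$-flat, and the first map is injective on the fibers. So $W$ is $S$-flat. On a geometric fiber, $\mathcal F$ and $\mathcal R$ are maximal Cohen–Macaulay. So (3.2.1) shows that the fiber of $W$ has depth at least 2 at each closed point. It is the union of the integral surface $X$ and finitely many lines; hence it is integral. Therefore $\operatorname{Pic}_{W/S}$ is a scheme, locally of finite type [10, Thm. 9.4.8].

Restriction to $C\times o$ and $o\times C$ splits $p_1^*+p_2^*$. So $\mathbf E$ is a direct factor of $\operatorname{Pic}_{W/S}$. On each geometric fiber, Lemma (3.2) gives
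$$H^i(W,\mathcal O)=H^i(C\times C,\mathcal O).$$
Taking $i=1$, we see that the fibers of $\mathbf E$ have zero Lie algebra. So $\mathbf E$ is unramified.

Next we show that, on each geometric fiber, $\delta^*\colon H^2(\bar J,\mathcal O)\to H^2(W,\mathcal O)$ is injective. By Arinkin [3, Thm. B and §6], $H^*(\bar J,\mathcal O)$ is the exterior algebra on $H^1(\bar J,\mathcal O)$, and the Abel pullback identifies the latter with $H^1(C,\mathcal O)$.

On $C\times o$, the map $\delta$ is an Abel map. The quotient $\mathcal F/\mathcal O$ lifts the diagonal to $W$, and there $\delta$ is constant. Hence $\delta^*\xi=p_1^*\xi-p_2^*\xi$ for $\xi\in H^1(C,\mathcal O)$. So, for a basis $\xi_i$,
$$\delta^*(\xi_i\xi_j)=\xi_j\otimes\xi_i-\xi_i\otimes\xi_j\qquad(i<j).$$
These elements are linearly independent in every characteristic.

It follows that $\delta^*\colon\operatorname{Pic}_{\bar J/S}\to\mathbf E$ is smooth. Indeed, take a small extension $B'\to B$ of Artin local rings over $S$, and a sheaf $N$ on $\bar J_B$ whose class in $\mathbf E(B)$ lifts to $B'$. Since $\operatorname{Pic}_{C/S}$ is smooth, $\delta^*N$ lifts to $W_{B'}$. So the obstruction to lifting $N$ is killed by $\delta^*$, and therefore vanishes. Any lift of $N$ has the prescribed image, since $\mathbf E$ is unramified.

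The image of $\delta^*$ is thus open, and by the theorem in (2.1) it is $\mathbf E^{\rm sym}$. A smooth surjection is an epimorphism of étale sheaves.

The zero section of $\mathbf E$ is open. So, again by the theorem in (2.1), the kernel of $\delta^*$ is the open subscheme $\operatorname{Pic}^\tau_{\bar J/S}$. Finally, $\beta\colon J\to\operatorname{Pic}^\tau_{\bar J/S}$ is an isomorphism on each geometric fiber by [3] and [11]. As $J$ is flat, it is an isomorphism. ∎

We return to a single curve with arbitrary singularities. Denote Picard numbers by $\rho$.

**Corollary (6.4).** *Let $C$ be an integral projective curve.*

1. *We have $\rho(\bar J)\le\rho(\tilde J)+\#\Sigma$, with equality if $k$ is the algebraic closure of a finite field.*
2. *Assume that $k$ has characteristic 0 and $\operatorname{End}(\tilde J)=\mathbf Z$. Assume that each singular point has a singular branch, or has two branches whose difference has infinite order in $\tilde J$. Then the theta divisor generates $\operatorname{Pic}(\bar J)/\operatorname{Pic}^\tau(\bar J)$.*
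3. *Assume that $C$ is rational, so that $J=\prod L_y$ and $a=(a_y)$. For $x\ne y$, let $m_{xy}\ge0$ generate the group of integers $m$ such that $ma_y$ is regular at $x$. Then*
$$\operatorname{Pic}(\bar J)/\operatorname{Pic}^\tau(\bar J)=\{n\in\mathbf Z^\Sigma:n_x\equiv n_y\bmod m_{xy}\text{ for all }x\ne y\}.$$

**Proof.** (1) The bound follows from Lemma (2.2)(2). Suppose $k=\overline{\mathbf F}_p$, and take any symmetric endomorphism of $\tilde J$ and any $n$. The group $\operatorname{Ext}(\tilde J,L)$ is torsion. Indeed, $\operatorname{Ext}(\tilde J,\mathbf G_m)\cong\tilde J(k)$ is torsion, and a power of $p$ kills the unipotent part of $L$.

So, after passing to a multiple, our pair comes from an endomorphism $\phi$ of $J$ that acts on $L_x$ as $n_x$. Then $\phi-n_x$ factors through $J/L_x$; so $(\phi-n_x)a$ extends to $\nu^{-1}U_x$. Its values on $\nu^{-1}(x)$ are torsion, so a further multiple vanishes there.

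Now, multiplication by $p^e$ on $J$ factors through the $e$th power of Frobenius. For large $e$, the $p^e$th power of a function that is constant on the set $\nu^{-1}(x)$ lies in $\mathcal O_x$. Hence a multiple of $(\phi,n)$ lies in $E^{\rm sym}$.

(2) Let $(\phi,n)\in E$, and say $\tilde\phi=m$. The Abel map of $\tilde C$, multiplied by $m-n_x$, descends to $U_x$. So it vanishes to first order along each singular branch, and it identifies the branches. The Abel map of $\tilde C$ is unramified. Hence the hypotheses force $n_x=m$. Thus $E=\mathbf Z$.

(3) By Lemma (2.2), $\phi$ acts on $L_y$ as $n_y$. So the components of $(\phi-n_x)a$ are the maps $(n_y-n_x)a_y$. ∎

**Remark (6.5).** In Part (3), suppose that $x$ and $y$ are nodes. Then $m_{xy}$ is the multiplicative order of the cross-ratio of their four preimages, or 0 if that order is infinite. Hence, for a rational curve with two nodes, $\rho(\bar J)=2$ if the cross-ratio is a root of unity, and $\rho(\bar J)=1$ otherwise. For a rational curve with a single singular point, of any type, the theta divisor always generates $\operatorname{Pic}(\bar J)/\operatorname{Pic}^\tau(\bar J)$.

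## References

[1] A. Altman, A. Iarrobino and S. Kleiman, *Irreducibility of the compactified Jacobian*, in Real and Complex Singularities (Oslo, 1976), Sijthoff & Noordhoff, 1977, 1–12.

[2] A. Altman and S. Kleiman, *Compactifying the Picard scheme*, Adv. Math. **35** (1980), 50–112.

[3] D. Arinkin, *Cohomology of line bundles on compactified Jacobians*, Math. Res. Lett. **18** (2011), 1215–1226.

[4] D. Arinkin, *Autoduality of compactified Jacobians for curves with plane singularities*, J. Algebraic Geom. **22** (2013), 363–388.

[5] A. Beilinson and V. Drinfeld, *Chiral Algebras*, Amer. Math. Soc. Colloq. Publ. **51**, 2004.

[6] P. Deligne, *Cohomologie à supports propres*, SGA 4, Exposé XVII, Springer LNM **305**, 1973.

[7] E. Esteves, M. Gagné and S. Kleiman, *Autoduality of the compactified Jacobian*, J. London Math. Soc. (2) **65** (2002), 591–610. Item numbers refer to the arXiv version of November 1999.

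[8] E. Esteves and S. Kleiman, *The compactified Picard scheme of the compactified Jacobian*, Adv. Math. **198** (2005), 484–503.

[9] A. Hirschowitz, *Le groupe de Chow équivariant*, C. R. Acad. Sci. Paris Sér. I **298** (1984), 87–89.

[10] S. Kleiman, *The Picard scheme*, in Fundamental Algebraic Geometry, Math. Surveys Monogr. **123**, Amer. Math. Soc., 2005.[11] M. Melo, A. Rapagnetta and F. Viviani, *Fourier–Mukai and autoduality for compactified Jacobians. I*, J. Reine Angew. Math. **755** (2019), 1–65.

[12] M. Melo, A. Rapagnetta and F. Viviani, *Fourier–Mukai and autoduality for compactified Jacobians, II*, Geom. Topol. **23** (2019), 2335–2395.

[13] J. Milne, *Jacobian varieties*, in Arithmetic Geometry (G. Cornell and J. Silverman, eds.), Springer,1986, 167–212.

[14] D. Mumford, *Abelian Varieties*, Oxford Univ. Press, 1970.

[15] T. Oda and C. S. Seshadri, *Compactifications of the generalized Jacobian variety*, Trans. Amer. Math. Soc. **253** (1979), 1–90.

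[16] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer GTM **117**, 1988.
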